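\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,mathrsfs,geometry,esint,hyperref}
\newcommand{\bra}[1]{\langle #1\rangle}
\newcommand{\one}[1]{\mathbf{1}_{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cost}{\mathcal{C}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sinc}{sinc}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[The sharp dynamical Amrein--Berthier inequality]
{The sharp exponent in the dynamical Amrein--Berthier inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H=(i\partial+A)^2+V$ on $L^2(\R^n)$ have $C^1$ potentials, possibly time
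dependent, with $A$ allowed to grow linearly and $V$ quadratically. We study
the best constant $\cost$ in the inequality
\[
\|u(t)\|_{L^2}\le\cost\bigl(\|u(0)\|_{L^2(|x|>R_1)}+\|u(T)\|_{L^2(|x|>R_2)}\bigr)
\]
for solutions of $iu_t=Hu$. The growth of the fields defines a frequency
$\Omega\ge0$. We prove that $\cost$ is finite for $\Omega T<\pi$, and that for
large comparable radii $\log\cost$ is asymptotically at most
$\pi\Omega R_1R_2/(2\sin\Omega T)$. The range of times and the exponent are
both optimal. For time independent operators with $\Omega=0$, a class
containing that of D'Ancona and Fiorletta, we obtain the exact asymptotics
$\log\cost\sim R_1R_2/2T$, the same as for the free equation.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intr}

By the uncertainty principle of Benedicks \cite{Ben}, a nonzero function and
its Fourier transform $\widehat u(\xi)=\int e^{-ix\cdot\xi}u(x)dx$ are never
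both supported in sets $E,F$ of finite measure. The stable form of this fact
is the \emph{Amrein--Berthier inequality} \cite{AB}
\[
\|u\|_{L^2}\lesssim_{E,F}\|u\|_{L^2(E^c)}+\|\widehat u\|_{L^2(F^c)},
\]
whose constant was estimated by Nazarov \cite{Naz} and Jaming \cite{Jam}. For
two intervals its exact order is known. Let $\mu_0(c)$ be the largest fraction
of $\|\widehat u\|_{L^2}^2$ carried by $[-c,c]$ when $u$ is supported in
$[-1,1]$. Fuchs \cite{Fuc} proved that
\begin{equation}\label{eq:fuchs0}
1-\mu_0(c)\sim4\sqrt{\pi c}\,e^{-2c},\qquad c\to\infty.
\end{equation}

The free Schr\"odinger propagator is a rescaled Fourier transform between two
unimodular factors, so these results have \emph{dynamical} counterparts. For
instance, applying \eqref{eq:fuchs0} to the restriction of $h\in L^2(\R)$ to
$[-r_1,r_1]$ gives
\begin{equation}\label{eq:fuchs}
\|h\|_{L^2}\lesssim e^{\frac{r_1r_2}{2T}}
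\bigl(\|h\|_{L^2(|x|>r_1)}+\|e^{iT\partial^2}h\|_{L^2(|x|>r_2)}\bigr).
\end{equation}
We are concerned with the analogue of \eqref{eq:fuchs} for the equation
\begin{equation}\label{eq:main}
iu_t=Hu,\qquad H=(i\partial+A)^2+V,\qquad (t,x)\in[0,T]\times\R^n,\quad n\ge1.
\end{equation}
A \emph{solution} is a function $u\in C([0,T];L^2)$ satisfying \eqref{eq:main}
in the sense of distributions. The \emph{cost} $\cost(T;R_1,R_2)$ is the best
constant, possibly infinite, such that all solutions obey
\[
\|u(t)\|_{L^2}\le\cost(T;R_1,R_2)
\bigl(\|u(0)\|_{L^2(|x|>R_1)}+\|u(T)\|_{L^2(|x|>R_2)}\bigr),\qquad 0\le t\le T.
\]

For $H=-\Delta$, Wang, Wang and Zhang \cite{WWZ} obtained
$\cost\le Ce^{CR_1R_2/T}$ in every dimension. The harmonic oscillator was
treated in \cite{HWW} through its explicit kernel. Huang and Soffer \cite{HS}
proved finiteness of $\cost$ for a class of potentials, under a restriction
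linking $T$ to the radii. There is also a large literature on uniqueness from
support or decay conditions at two times; see \cite{KPV,EKPV1,EKPV2} for
bounded electric potentials and \cite{BFGRV,CF,SWZZ} for the magnetic case.

Our starting point is the theorem of D'Ancona and Fiorletta
\cite[Theorem 1.1]{DF}, which gives $\cost<\infty$ for all $T,R_1,R_2$ under
their Assumption \textbf{(H)}. This requires time independent coefficients,
$V\in C^1$ bounded below with $\partial V=o(|x|^\delta)$ for some $\delta<1$,
and $A\in C^\infty$ with $\partial A\to0$ at infinity and bounds on all higher
derivatives. Their proof combines compactness with unique continuation, and
provides no estimate of $\cost$.

We determine the size of $\cost$, under weaker conditions. Write
$B_{jk}=\partial_jA_k-\partial_kA_j$ and $(xB)_k=\sum_jx_jB_{jk}$.

\bigskip
\textbf{Assumption (K)}.
The potentials $A(t,x)$ and $V=V_0(x)+V_1(t,x)$ are real, $A,V_0,V_1$ are
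$C^1$, and $V_0$ is bounded below. Moreover
$|\partial_tA|+|\partial V_1|=o(|x|)$ as $|x|\to\infty$, uniformly in
$t\in[0,T]$, and
\begin{equation}\label{eq:Omega}
\Omega^2:=\limsup_{|x|\to\infty}\ \sup_{0\le t\le T}\
\frac{2(x\cdot\partial V_0)_++|xB|^2}{|x|^2}<\infty.
\end{equation}

\bigskip
Thus the derivatives of $V_0$ are restricted only in the radial direction and
from one side, and the magnetic field only through its tangential part.
Operators satisfying \textbf{(H)} have $\Omega=0$. The potential
$\omega^2|x|^2/4$ has $\Omega=\omega$, and a constant field $b$ in the plane
has $\Omega=|b|$. Given $R_1,R_2>0$, we set
\[
\kappa=\frac{\Omega R_1R_2}{2\sin\Omega T},\qquad\text{with}\quad
\kappa=\frac{R_1R_2}{2T}\quad\text{if }\Omega=0.
\]

\begin{theorem}[Quantitative Amrein--Berthier Inequality]\label{the:general}
Assume \textbf{(K)} and $\Omega T<\pi$. Then for all compact sets
$E,F\subset\R^n$ the solutions of \eqref{eq:main} satisfy
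\begin{equation}\label{eq:AB}
\|u(t)\|_{L^2}\lesssim_{E,F,T,A,V}\|u(0)\|_{L^2(E^c)}+\|u(T)\|_{L^2(F^c)},
\qquad0\le t\le T.
\end{equation}
Moreover, for all $R_1,R_2>0$,
\begin{equation}\label{eq:upper}
\limsup_{\lambda\to\infty}\lambda^{-2}\log\cost(T;\lambda R_1,\lambda R_2)
\le\pi\kappa.
\end{equation}
\end{theorem}

\begin{remark}[The range of times]
The condition $\Omega T<\pi$ is optimal. For $H=-\Delta+\Omega^2|x|^2/4$ and
$T=\pi/\Omega$ one has $|u(T,x)|=|u(0,-x)|$, so \eqref{eq:AB} fails.
\end{remark}

We call $H$ \emph{static} if $A=A(x)$ and $V=V_0(x)$. In this case $H$ is
essentially selfadjoint on $C_c^\infty$ by \cite{LS}, and $u(t)=e^{-itH}u(0)$.
The next result applies in particular to every operator of
\cite[Theorem 1.1]{DF}.

\begin{theorem}[Exact Exponent]\label{the:static}
Let $H$ be static and satisfy \textbf{(K)} with $\Omega=0$. Then for all
$T,R_1,R_2>0$
\[
\lim_{\lambda\to\infty}\lambda^{-2}\log\cost(T;\lambda R_1,\lambda R_2)
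=\frac{R_1R_2}{2T}.
\]
\end{theorem}

\begin{corollary}[Small Times]\label{cor:small}
Let $H$ be static and satisfy \textbf{(K)}, with any $\Omega$. Then
$T\log\cost(T;R_1,R_2)\to R_1R_2/2$ as $T\downarrow0$, for all $R_1,R_2>0$.
\end{corollary}

The exponents of Theorems \ref{the:general} and \ref{the:static} differ by a
factor $\pi$. This factor is really present, and time dependence confined to a
bounded region is enough to produce it.

\begin{theorem}[Optimality of the Factor $\pi$]\label{the:sharp}
Let $n\ge1$, $\Omega\ge0$, $T,R_1,R_2>0$ and $\Omega T<\pi$. There is a real
$V_1\in C^\infty([0,T]\times\R^n)$, equal to $-\frac{(n-1)(n-3)}{4|x|^2}$ for
$|x|\ge2$, such that equality holds in \eqref{eq:upper} for
$H=-\Delta+\Omega^2|x|^2/4+V_1$.
\end{theorem}

\begin{remark}[Limits of the results]\label{rem:limits}
Compact sets cannot be replaced in \eqref{eq:AB} by sets of finite measure,
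even under \textbf{(H)}; see Section \ref{sub:finite}. For static operators
with $\Omega>0$ and fixed $T$ we do not determine the exact exponent: we only
prove that it lies between $R_1R_2/2T$ and $\pi\kappa$.
\end{remark}

The proof of Theorem \ref{the:general} rests on the magnetic virial identity,
in which the role of $xB$ is known from Fanelli and Vega \cite{FV}. Our
multiplier combines two earlier ideas, the moving weights of Escauriaza,
Kenig, Ponce and Vega \cite{EKPV1,EKPV2} and the bounded Carleman phases of
Burq \cite{Bur} and Datchev \cite{Dat}. Its logarithmic derivative is
essentially a semicircle, whose area gives the factor $\pi$.

For Theorem \ref{the:static} we use the wave group of $H$, which also appears
in \cite{DF}, to reduce the problem to \eqref{eq:fuchs}. This is a form of the
transmutation method (see \cite{Mil}). The main step builds an approximate
Radon transform for $H$ out of a wave observability estimate; it is inspired
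by the Lax--Phillips translation representation \cite{LP} and by Newton's
regular solution \cite{New}.

Theorem \ref{the:sharp} is proved in Section \ref{sec:opt}. For potentials
attaining the endpoint of the different, Hardy type, principle we refer to
\cite{EKPV2,CF,FS}.

\section{Weighted estimates for the flow}\label{sec:weighted}

We write $\|\cdot\|$ for the $L^2$ norm, $\|f\|_w^2=\int w|f|^2$, and
$\Pi=-i\partial-A$, so that $H=\Pi^2+V$. Adding a constant to $V_0$ changes
$u$ by a phase, so we assume $V_0\ge1$. Integrating \eqref{eq:Omega} along
rays gives $V_0\lesssim\bra{x}^2$. Repeated indices are summed. Implicit
constants never depend on the large parameter $\lambda$ unless we say so.

\begin{lemma}[Virial Identity]\label{lem:virial}
Let $v\in L^\infty_tH^2_{loc}\cap W^{1,\infty}_tL^2_{loc}$ solve $iv_t-Hv=G$,
and put $J=2\Re(\bar v\,\Pi v)$. Let $m$ be a vector field and $a$ a function,
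both real, smooth and compactly supported in $x$, and let
$M=m\cdot\Pi+\Pi\cdot m+a$. Then
\begin{equation}\label{eq:virial}
\frac d{dt}\int(m\cdot J+a|v|^2)\,dx
=\int\mathcal I\,dx+2\Im\int G\,\overline{Mv}\,dx,
\end{equation}
where
\begin{align*}
\mathcal I={}&4\,\partial_km_j\Re(\Pi_jv\,\overline{\Pi_kv})
+(m_t+\partial a)\cdot J+(a_t-\Delta\dv m)|v|^2\\
&-2m\cdot(\partial V+A_t)|v|^2+2m_jB_{jk}J_k.
\end{align*}
\end{lemma}

\begin{proof}
For smooth $A,V,v$, the integral of $\mathcal I$ equals
$\bra{(M_t+i[H,M])v,v}$, as one finds from $[\Pi_j,f]=-i\partial_jf$,
$[\Pi_j,\Pi_k]=iB_{jk}$ and $\partial_t\Pi=-A_t$. For the general case,
integrate in time and approximate $A,V$ locally in $C^1$ and $v$ locally in
$L^2_tH^2\cap H^1_tL^2$.
\end{proof}

The profile of our weight is a smoothed version of $\sqrt{1-s^2}$.

\begin{lemma}\label{lem:profile}
For every $\varepsilon>0$ there are $k>1$ and a positive
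$P\in\mathscr S(\R)$ with $\int P\le\frac\pi2+\varepsilon$ and
$s+P(s)P'(s)\gtrsim\bra s$ for $s\ge-k$.
\end{lemma}

\begin{proof}
For small $d,h>0$ put $k=1+d$, $y=(1+3d)^2-(s-d)^2$ and
$P=(h\log(1+e^{y/h}))^{1/2}$. Then $s+PP'=(1-\theta)s+\theta d$, where
$\theta=(1+e^{-y/h})^{-1}$. This is $\gtrsim\bra s$ for $s\ge0$. On $[-k,0]$
we have $y>0$, so it tends uniformly to $d$ as $h\to0$. Finally
$\int P\to\frac\pi2(1+3d)^2$ as $h\to0$.
\end{proof}

\begin{proposition}\label{pro:carleman}
Assume \textbf{(K)} and $\Omega T<\pi$, and fix $R_1,R_2,\varepsilon>0$. There
are $c>0$, an interval $I\subset[0,T]$ and, for all large $\lambda$, a smooth
weight $w(t,x)$ such that
\begin{gather}
1\le w\le2e^{2(\pi\kappa+\varepsilon)\lambda^2},\qquad
|\partial w|\lesssim\lambda w,\qquad
w\gtrsim e^{c\lambda^2}\ \text{ on }I\times\R^n,\label{eq:w1}\\
w(0,x)\le2\ \text{ for }|x|\le\lambda R_1,\qquad
w(T,x)\le2\ \text{ for }|x|\le\lambda R_2,\label{eq:w2}
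\end{gather}
and the following holds. Set
\[
\varrho=(\lambda^2+|x|^2)^{1/2},\qquad
\|v\|_X^2=\|\Pi v\|_w^2+\|\varrho v\|_w^2.
\]
If $v,G$ are as in Lemma \ref{lem:virial}, with $\|v\|_X$ and
$\|\varrho G\|_w$ bounded on $[0,T]$, then
\begin{equation}\label{eq:carleman}
\int_0^T\|v\|_X^2\,dt\lesssim\sum_{t=0,T}\|\varrho v(t)\|_w\|v(t)\|_X
+\int_0^T\|\varrho G\|_w^2\,dt.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: a moving frame.}
Take $\Omega_1>\Omega$, $R_j'>R_j$ and $\delta>0$ with
$\Omega_1(T+2\delta)<\pi$, and define
\[
c_1=R_1'\frac{\sin\Omega_1(T+\delta-t)}{\sin\Omega_1(T+2\delta)},\qquad
c_2=R_2'\frac{\sin\Omega_1(t+\delta)}{\sin\Omega_1(T+2\delta)},\qquad
\ell=c_1+c_2,\qquad\sigma=2\sqrt{c_1c_2}.
\]
These functions are positive on $[0,T]$, and
\begin{equation}\label{eq:ode}
\ddot\ell+\Omega_1^2\ell=0,\qquad
\ddot\sigma+\Omega_1^2\sigma=-\frac{\beta^2}{\sigma^3},\qquad
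\beta=2(c_1\dot c_2-\dot c_1c_2)
=\frac{2\Omega_1R_1'R_2'}{\sin\Omega_1(T+2\delta)}.
\end{equation}
Since $\beta$ can be made arbitrarily close to $4\kappa$, we can fix
$\Omega_1,R_j'$, and $P,k$ as in Lemma \ref{lem:profile}, so that
$\beta\int P\le2(\pi\kappa+\varepsilon)$ for all small $\delta$. As
$\delta\to0$ we have $\sigma(0),\sigma(T)\to0$, $\ell(0)\to R_1'$ and
$\ell(T)\to R_2'$. We fix $\delta$ so small that
\begin{equation}\label{eq:ends}
\frac{R_1-\ell(0)}{\sigma(0)}\le-k,\qquad
\frac{R_2-\ell(T)}{\sigma(T)}\le-k,
\end{equation}
and $c_1(t_0)=c_2(t_0)$ for some $t_0\in(0,T)$. Note that
$\ell(t_0)=\sigma(t_0)$.

\emph{Step 2: one space variable.}
For $x\in\R$ put
\[
s=\frac{x-\lambda\ell}{\lambda\sigma},\qquad
\gamma=\lambda(\dot\ell+\dot\sigma s),\qquad
\Psi(s)=\int_{-(1+k)/2}^sP,\qquad w_1=1+e^{\beta\lambda^2\Psi(s)}.
\]
Then $\lambda\bra s\simeq\lambda+|x|$, $|\gamma|\lesssim\lambda\bra s$ and
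$\Psi(-k)<0<\Psi(-1)$. Define functions of $s$ by
\[
\mu_1=(s+\bra s)e^{\beta\lambda^2\Psi},\qquad\mu=s+\mu_1,\qquad
p=\mu_1'/\mu_1=\beta\lambda^2P+\bra s^{-1},
\]
and functions of $(t,x)$ by
\[
m_1=\lambda\sigma\mu,\qquad a_1=-\gamma m_1,\qquad
b_1=\frac{2p^2\mu_1}{\lambda\sigma}.
\]
They satisfy
\begin{equation}\label{eq:size}
|m_1|\lesssim(\lambda+|x|)w_1,\qquad
|a_1|+|\partial_xm_1|\lesssim(\lambda+|x|)^2w_1.
\end{equation}
Consider the quadratic form in $(\zeta,z)\in\mathbb C^2$
\begin{align*}
q_1={}&4\partial_xm_1|\zeta|^2+2(\partial_tm_1+\partial_xa_1)\Re(\bar z\zeta)
-2b_1\Im(\bar z\zeta)\\
&+(\partial_ta_1-\partial_x^3m_1+\partial_xb_1-\Omega_1^2xm_1)|z|^2.
\end{align*}
From $\partial_ts=-\gamma/(\lambda\sigma)$ and \eqref{eq:ode} we get
\[
\partial_xm_1=\mu',\qquad\partial_tm_1+\partial_xa_1=-2\gamma\mu',\qquad
\partial_ta_1-\Omega_1^2xm_1=\gamma^2\mu'+\beta^2\lambda^2\sigma^{-2}s\mu.
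\]
Also $-\mu_1'''+2(p^2\mu_1)'-p^3\mu_1=(pp'-p'')\mu_1$. Hence, with
$\xi=2\zeta-\gamma z$,
\begin{equation}\label{eq:squares}
q_1=|\xi|^2+\frac{\beta^2\lambda^2s^2}{\sigma^2}|z|^2
+p\mu_1\Bigl|\xi-\frac{ip}{\lambda\sigma}z\Bigr|^2
+\frac{\mu_1}{\sigma^2}\Bigl(\beta^2\lambda^2s+\frac{pp'-p''}{\lambda^2}\Bigr)|z|^2.
\end{equation}
The last bracket equals $\beta^2\lambda^2(s+PP')+O(1)$. We claim that for
large $\lambda$
\begin{equation}\label{eq:q1}
q_1\gtrsim w_1\bigl(|\zeta|^2+\lambda^2\bra s^2|z|^2\bigr).
\end{equation}
For $s\ge-k$ we have $\mu_1\simeq\bra se^{\beta\lambda^2\Psi}$ and
$\bra s^{-1}\le p\lesssim\lambda^2$. By Lemma \ref{lem:profile}, the last two
terms of \eqref{eq:squares} are then
$\gtrsim e^{\beta\lambda^2\Psi}(|\zeta|^2+\lambda^2\bra s^2|z|^2)$. This gives
\eqref{eq:q1} where $\Psi\ge0$. Where $\Psi<0$ we have $s<-1$ and $w_1\le2$,
and the first two terms give the required bound. The only possibly negative
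term occurs for $s<-k$. It is
$O(\lambda^2e^{\beta\lambda^2\Psi(-k)}\bra s|z|^2)$, so it is absorbed.

We shall also need
\begin{equation}\label{eq:odd}
m_1(t,x)-m_1(t,-x)\gtrsim x\,w_1(t,x),\qquad x\ge0.
\end{equation}
Indeed, let $s_\pm$ and $s_0$ be the values of $s$ at $\pm x$ and $0$. Both
$\Psi$ and $s+\bra s$ increase, and the latter has derivative $\gtrsim1$ on
$[s_0,\infty)$. Thus
$\mu_1(s_+)-\mu_1(s_-)\gtrsim(s_+-s_0)e^{\beta\lambda^2\Psi(s_+)}$, while the
term $s$ in $\mu$ contributes $2x$.

\emph{Step 3: averaging over directions.}
For $x\in\R^n$, with averages taken over $\omega\in S^{n-1}$, set
\[
(m,b)=\fint\omega\,(m_1,b_1)(t,\omega\cdot x)\,d\omega,\qquad
(a,w)=\fint(a_1,w_1)(t,\omega\cdot x)\,d\omega.
\]
For $t$ in an interval $I$ around $t_0$ we have
$\Psi(-\ell/\sigma)\ge\Psi(-1)/2$, so $w_1\ge e^{c\lambda^2}$ on
$I\times[0,\infty)$. This gives \eqref{eq:w1}, and \eqref{eq:w2} follows from
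\eqref{eq:ends}.

Let $\hat x=x/|x|$. Since $w_1$ increases in $x$, the cap
$\omega\cdot\hat x\ge1/2$ carries a fixed fraction of the average defining
$w$. By symmetry $m=gx$ for a scalar function $g$, and \eqref{eq:odd} gives
\[
g\gtrsim\fint|\omega\cdot\hat x|^2w_1(t,|\omega\cdot x|)\,d\omega\gtrsim w.
\]
For $\zeta\in\mathbb C^n$ let $q(\zeta,z)$ be the average of $q_1$, evaluated
at the point $\omega\cdot x$ on $(\omega\cdot\zeta,z)$. Explicitly,
\begin{align*}
q(\zeta,z)={}&4\partial_km_j\Re(\zeta_j\bar\zeta_k)
+2(m_t+\partial a)\cdot\Re(\bar z\zeta)-2b\cdot\Im(\bar z\zeta)\\
&+(a_t-\Delta\dv m+\dv b-\Omega_1^2\,x\cdot m)|z|^2.
\end{align*}
Split $\zeta=\zeta_\parallel+\zeta_\perp$ along $\hat x$ and its orthogonal
complement. The fields $m,b,\partial a$ are radial, so \eqref{eq:q1} and the
property of the cap yield
\begin{equation}\label{eq:q}
q(\zeta,z)=4g|\zeta_\perp|^2+q(\zeta_\parallel,z),\qquad
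q(\zeta_\parallel,z)\gtrsim w(|\zeta_\parallel|^2+\varrho^2|z|^2).
\end{equation}

\emph{Step 4: the fields.}
Fix $\theta\in(\Omega^2/\Omega_1^2,1)$. By \textbf{(K)},
\begin{equation}\label{eq:force}
2x\cdot(\partial V+A_t)+\theta^{-1}|xB|^2\le\Omega_1^2|x|^2+C|x|.
\end{equation}
Since $xB$ is orthogonal to $x$,
\[
|2m_jB_{jk}J_k|\le4\theta g|(\Pi v)_\perp|^2+\theta^{-1}g|xB|^2|v|^2.
\]
Using $\partial|v|^2=-2\Im(\bar v\,\Pi v)$, we obtain the pointwise bound
\begin{align*}
\mathcal I+\dv(b|v|^2)&\ge q(\Pi v,v)-4\theta g|(\Pi v)_\perp|^2-C|m||v|^2\\
&\gtrsim w(|\Pi v|^2+\varrho^2|v|^2)
\end{align*}
for large $\lambda$. Here we used \eqref{eq:q}, $g\gtrsim w$ and
$|m|\lesssim\varrho w\le\lambda^{-1}\varrho^2w$. Moreover \eqref{eq:size}
gives $|Mv|\lesssim w\varrho(|\Pi v|+\varrho|v|)$.

Now multiply $m,a,b$ by a cutoff $\chi(x/r)\ge0$ equal to $1$ near the origin,
and integrate \eqref{eq:virial} over $[0,T]$. For fixed $\lambda$, the terms
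containing derivatives of the cutoff are supported in $|x|\simeq r$ and are
bounded by a multiple of $|\Pi v|^2+\varrho^2|v|^2+\varrho^2|G|^2$. They
disappear as $r\to\infty$, and \eqref{eq:carleman} follows by Cauchy--Schwarz.
\end{proof}

Estimate \eqref{eq:carleman} involves one derivative and one power of $x$. To
reach $L^2$, we apply it to resolvents of $u$ and integrate in the spectral
parameter. For a small $\eta>0$ let
\[
\Lambda(t)=\Pi(t)^2+V_0+\eta^2\varrho^2.
\]
Its form domain $\{y:\Pi y,\varrho y\in L^2\}$ does not depend on $t$, because
$|A_t|\lesssim\bra x$.

Suppose that $y$ is in the form domain, $(\nu+\Lambda)y=F_0+\Pi\cdot F_1$, and
$w$ is any positive weight with $|\partial w|\le\frac12\sqrt\nu\,w$.
Multiplying by $w\bar y$, with $w$ truncated if it is unbounded, we get
\begin{equation}\label{eq:res}
\|(\nu+\eta^2\varrho^2)^{1/2}y\|_w+\|\Pi y\|_w\lesssim
\|(\nu+\eta^2\varrho^2)^{-1/2}F_0\|_w+\|F_1\|_w
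\end{equation}
with an absolute constant. By \eqref{eq:w1}, this applies to the weight of
Proposition \ref{pro:carleman} whenever $\nu\ge\nu_0:=C_0\lambda^2$, with
$C_0$ large. We shall also use the spectral identity
\begin{equation}\label{eq:square}
\int_{\nu_1}^\infty\|\Lambda^{1/2}(\nu+\Lambda)^{-1}f\|^2\,d\nu
=\bra{\Lambda(\nu_1+\Lambda)^{-1}f,f},\qquad\nu_1>0.
\end{equation}

\begin{proposition}\label{pro:reg}
In the setting of Proposition \ref{pro:carleman}, fix $\eta$ small and let
$\lambda$ be large. Let $u$ be a solution and $v_\nu=(\nu+\Lambda)^{-1}u$.
Then $\|u(t)\|$ is constant, and
\begin{gather}
\int_0^T\|v_\nu\|_X^2\,dt\lesssim
\sum_{t=0,T}\|\varrho v_\nu(t)\|_w\|v_\nu(t)\|_X,\qquad\nu\ge\nu_0,
\label{eq:reg1}\\
\int_{\nu_0}^\infty\|(\nu+\Lambda(t))^{-1}f\|_X^2\,d\nu\lesssim\|f\|_w^2,
\qquad f\in L^2,\quad0\le t\le T.\label{eq:reg2}
\end{gather}
\end{proposition}

\begin{proof}
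Let $\varphi\in C_c^\infty$ and $\psi=(\nu+\Lambda(t))^{-1}\varphi$. By
\eqref{eq:res}, $\psi$ and $\Pi\psi$ lie in every polynomially weighted $L^2$
space. Moreover $\psi\in L^\infty_tH^2_{loc}$, and $\psi$ is Lipschitz in $t$
with
\[
\psi_t=(\nu+\Lambda)^{-1}(\Pi\cdot A_t+A_t\cdot\Pi)\psi.
\]
After a cutoff and a mollification, $\psi$ is therefore an admissible test
function in \eqref{eq:main}. Write $H=\Lambda+Y$ with $Y=V_1-\eta^2\varrho^2$,
and use $[\Lambda,Y]=-i(\Pi\cdot\partial Y+\partial Y\cdot\Pi)$. We find that
$v=v_\nu$ solves
\[
iv_t-Hv=G:=i(\nu+\Lambda)^{-1}(\Pi\cdot Z+Z\cdot\Pi)v,\qquad
Z=Z_1-2\eta^2x,\quad Z_1=A_t+\partial V_1.
\]
For large $\lambda$ we have $|Z_1|\le\eta^3\varrho$ and $\lambda^{-2}\le\eta$.
Since $x\cdot\Pi v=\Pi\cdot(xv)+inv$, we can apply \eqref{eq:res} to $-iG$
with
\[
F_0=Z_1\cdot\Pi v-2in\eta^2v,\qquad F_1=(Z_1-4\eta^2x)v.
\]
The result is
\begin{equation}\label{eq:G}
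\sqrt\nu\,\|G\|_w+\eta\|\varrho G\|_w\le C_n\eta^2\|v\|_X.
\end{equation}
By elliptic regularity and its equation, $v$ has the regularity required in
Lemma \ref{lem:virial}. The constant in \eqref{eq:carleman} does not depend on
$\eta$, so for $\eta$ small its last term is absorbed, and \eqref{eq:reg1}
follows. From now on constants may depend on $\eta$.

Next, $\frac d{dt}\|\nu v\|^2=2\Im\bra{\nu G,\nu v}$. For fixed $\lambda$,
\eqref{eq:G} bounds $\|\nu G\|$ by a multiple of
$\|\sqrt\nu\Lambda^{1/2}(\nu+\Lambda)^{-1}u\|$, which tends to $0$ boundedly
as $\nu\to\infty$. Since $\nu v\to u$, the norm $\|u(t)\|$ is constant.

Finally, put $h=w^{-1/2}$, $v=(\nu+\Lambda)^{-1}f$ and
$y=(\nu+\Lambda)^{-1}(f/h)$. Then
\[
(\nu+\Lambda)(v-hy)=i\,\Pi\cdot(y\,\partial h)+i\,\partial h\cdot\Pi y,\qquad
|\partial h|\lesssim\lambda h.
\]
By \eqref{eq:res},
$\|v\|_X\lesssim\|\Pi y\|+\|\varrho y\|\lesssim\|\Lambda^{1/2}y\|$, and
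\eqref{eq:reg2} follows from \eqref{eq:square}.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{the:general}}

Since $V_0\lesssim\varrho^2$, for $t\in I$ we have
$\|v_\nu\|_X^2\gtrsim e^{c\lambda^2}\|\Lambda^{1/2}v_\nu\|^2$ by
\eqref{eq:w1}. Also $\Lambda\ge\eta^2\lambda^2\gtrsim\nu_0$, so for
$\nu_1=\nu_0$ the right side of \eqref{eq:square} is $\gtrsim\|f\|^2$.
Integrate \eqref{eq:reg1} over $\nu\ge\nu_0$. By \eqref{eq:reg2},
\eqref{eq:w1} and \eqref{eq:w2},
\begin{align*}
e^{c\lambda^2}\|u(0)\|^2&\lesssim\|u(0)\|_w^2+\|u(T)\|_w^2\\
&\lesssim\|u(0)\|^2+e^{2(\pi\kappa+\varepsilon)\lambda^2}
\bigl(\|u(0)\|_{L^2(|x|>\lambda R_1)}^2+\|u(T)\|_{L^2(|x|>\lambda R_2)}^2\bigr).
\end{align*}
For large $\lambda$ the first term on the right is absorbed. This proves
\eqref{eq:upper}. It also proves \eqref{eq:AB}, because $E$ and $F$ are
contained in the two balls when $\lambda$ is large. \qed

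\subsection{Proof of Theorem \ref{the:static}}\label{sub:static}

Here $H$ is static, $V\ge1$, and $\kappa=R_1R_2/2T$. Let $W(\tau)$ be the
unitary group of the wave equation $\phi_{\tau\tau}+H\phi=0$, acting on pairs
$\Phi=(\phi,\phi_\tau)$ with the energy norm
\[
\|\Phi\|^2=\int(|\Pi\phi|^2+V|\phi|^2+|\phi_\tau|^2)\,dx.
\]
We identify $f\in L^2$ with the pair $(0,f)$. Functions of $H$ act
componentwise and commute with $W$.

By the local energy inequality, the energy of $W(\tau)\Phi$ in $|x|>r+|\tau|$
is at most that of $\Phi$ in $|x|>r$. In particular, if $\chi$ is the cosine
transform of a finite measure on $[-r,r]$, then $\chi(\sqrt H)$ enlarges the
radius of a supporting ball by at most $r$. We write $\sinc y=\sin y/y$.

\begin{lemma}[High Frequencies]\label{lem:high}
Let $R\ge1$ and $\|u(0)\|=1$. For all $\nu_1$ above a threshold independent of
$R$ and $u$,
\[
\|\one{(\nu_1,\infty)}(H)u(0)\|^2\lesssim
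R\nu_1^{-1/2}+\|u(0)\|_{L^2(|x|>R)}+\|u(T)\|_{L^2(|x|>R)}.
\]
\end{lemma}

\begin{proof}
Use Proposition \ref{pro:reg} with one fixed value of $\lambda$, so that
$w\simeq1$, and integrate \eqref{eq:reg1} over $\nu\ge\nu_1$. Since
$H\le\Lambda$, we have $H(\nu_1+H)^{-1}\le\Lambda(\nu_1+\Lambda)^{-1}$. Hence
\eqref{eq:square} and \eqref{eq:reg2} give
\[
\bra{H(\nu_1+H)^{-1}u(0),u(0)}\lesssim\sum_{t=0,T}
\Bigl(\int_{\nu_1}^\infty\|\varrho(\nu+\Lambda)^{-1}u(t)\|^2d\nu\Bigr)^{1/2}.
\]
Split $u(t)$ at $|x|=R$. The outer part is estimated by \eqref{eq:reg2}. For
the inner part $f$, estimate \eqref{eq:res} with the weight $\varrho^2$ gives
$\|\varrho(\nu+\Lambda)^{-1}f\|\lesssim R/\nu$.
\end{proof}

The next lemma is proved by the classical multiplier method \cite{Lio}.

\begin{lemma}[Observation of Waves]\label{lem:wave}
Fix $L,\delta,k_0>0$. Let $\tau_0=\lambda(L+\delta)$,
$\mathcal P=\one{[0,k_0\lambda]}(\sqrt H)$ and
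$\mathcal O\Phi=\one{|x|>\lambda L}(\Pi\phi,\sqrt V\phi,\phi_\tau)$. For all
large $\lambda$,
\[
\|\Phi\|\lesssim\|\mathcal OW(\tau_0)\Phi\|+\|\mathcal OW(-\tau_0)\Phi\|
+\|\mathcal P\Phi\|.
\]
\end{lemma}

\begin{proof}
By the triangle inequality and density, we may assume that $\mathcal P\Phi=0$,
$\|\Phi\|=1$ and $\Phi$ has bounded spectrum. Then
$\|\phi(\tau)\|\le(k_0\lambda)^{-1}$ for all $\tau$. Let $e$ be the sum of the
two observed norms. For $|\tau|\le\tau_0$, the energy in $|x|>3\tau_0$ is at
most $e^2$.

Take $a=0$ and $m=\chi(|x|/\tau_0)x$, where $0\le\chi\le1$, $\chi=1$ on
$[0,3]$ and $\chi=0$ on $[4,\infty)$. Put $\mathcal N=\Im\bra{\phi_\tau,M\phi}$.
For each $\tau$, Lemma \ref{lem:virial} applied to the stationary function
$v=\phi(\tau)$ gives
\[
-\mathcal N'=\Im\bra{H\phi,M\phi}=\tfrac12\int\mathcal I.
\]
Since $\Omega=0$,
\begin{equation}\label{eq:subcrit}
\sup_{|x|\le4\tau_0}\bigl(V+(x\cdot\partial V)_++|xB|^2\bigr)=o(\lambda^2).
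\end{equation}
Together with the bound on $\|\phi\|$, this yields
\[
-\mathcal N'\ge2\|\Pi\phi\|^2-Ce^2-o(1)\ge2\|\sqrt H\phi\|^2-C'e^2-o(1),
\qquad|\tau|\le\tau_0.
\]
From $\frac d{d\tau}\Re\bra{\phi_\tau,\phi}=1-2\|\sqrt H\phi\|^2$ we get
$\int_{-\tau_0}^{\tau_0}2\|\sqrt H\phi\|^2d\tau=2\tau_0+o(1)$. On the other
hand,
\[
|\mathcal N(\pm\tau_0)|\le\int|m|(|\phi_\tau|^2+|\Pi\phi|^2)+o(1)
\le\lambda L+4\tau_0e^2+o(1).
\]
Thus $2\tau_0\le2\lambda L+C\tau_0e^2+o(\lambda)$, so that
$e^2\gtrsim\delta/(L+\delta)$.
\end{proof}

\emph{The lower bound.}
This part does not use $\Omega=0$. We start from a classical extremal function
of exponential type, a variant of the Kaiser window:
\[
\Theta(\tau)=e^{-\kappa\lambda^2}
\cos\Bigl(\frac{\lambda R_1}{2T}\sqrt{\tau^2-\lambda^2R_2^2}\Bigr)
\sinc^2\frac\tau\lambda,\qquad
h_T=e^{i\tau^2/4T}\Theta,\qquad h_0=e^{-iT\partial^2}h_T.
\]
The function $\Theta$ is even, integrable and entire of type
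$\lambda R_1/2T+2/\lambda$. Since $|h_0(\tau)|$ is a multiple of
$|\widehat\Theta(\tau/2T)|$, the Paley--Wiener theorem shows that $h_0$ is
supported in $|\tau|\le\lambda R_1+4T/\lambda$.

Fix $f_0\in C_c^\infty$ supported in the unit ball, with $\|f_0\|=1$. Consider
the solution with
\[
u(t)=\widehat{h_t}(\sqrt H)f_0=\int h_t(\tau)\cos(\tau\sqrt H)f_0\,d\tau,
\qquad t=0,T.
\]
For large $\lambda$, $u(0)$ is supported in $|x|\le\lambda R_1+2$, and
\[
\|u(T)\|_{L^2(|x|>\lambda R_2+1)}\le\|\Theta\|_{L^1(|\tau|>\lambda R_2)}
\le\pi\lambda e^{-\kappa\lambda^2}.
\]
On $|\tau|\le\lambda R_2$ we have $0\le\Theta\le e^{-\kappa\tau^2/2R_2^2}$, and
so $\Theta\to\frac12e^{-\kappa\tau^2/2R_2^2}$ in $L^1(\R)$. Therefore
$|\widehat{h_T}(k)|$ converges uniformly to a Gaussian $c'e^{-c''k^2}$, and
Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\|u(T)\|\ge c'e^{-c''\bra{Hf_0,f_0}}-o(1).
\end{equation}
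Thus $\cost(T;\lambda R_1+2,\lambda R_2+1)\gtrsim\lambda^{-1}e^{\kappa\lambda^2}$.
Applying this to slightly smaller radii, we obtain
$\liminf\lambda^{-2}\log\cost(T;\lambda R_1,\lambda R_2)\ge\kappa$.

\medskip
\emph{The upper bound.}
Suppose that $\cost(T;\lambda R_1,\lambda R_2)>e^{\alpha\lambda^2}$ along a
sequence $\lambda\to\infty$, for some $\alpha>\kappa$. Take normalized
solutions which witness this, and let $f_1,f_2$ be the restrictions of
$u(0),u(T)$ to the two balls. Then
\begin{equation}\label{eq:pair}
\|f_j\|\le1,\qquad f_j=0\ \text{ for }|x|>\lambda R_j,\qquad
\|e^{-iTH}f_1-f_2\|\le e^{-\alpha\lambda^2}.
\end{equation}
By Lemma \ref{lem:high}, there is $K\ge1$ independent of $\lambda$ with
\begin{equation}\label{eq:mass}
\|\one{[0,K\lambda]}(\sqrt H)f_1\|\ge1/2.
\end{equation}
We call a quantity \emph{negligible} if its norm is
$O(\lambda^Ce^{-\alpha\lambda^2})$ for some $C$.

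\emph{Step 1: frequencies of order $\lambda$.}
We claim that for every fixed $\xi>0$
\begin{equation}\label{eq:band}
\limsup\lambda^{-2}\log\|\one{[\xi\lambda/2,\,2\xi\lambda]}(\sqrt H)f_1\|
\le\kappa-\alpha.
\end{equation}
Fix a small $\delta>0$ and put
\[
N=\lfloor\delta\xi\lambda^2/2\rfloor,\qquad s=\frac{\delta^2}{4\alpha},\qquad
g_j=\sin^{2N}\Bigl(\frac{\sqrt H}{\xi\lambda}\Bigr)f_j.
\]
Then $g_j$ is supported in $|x|\le\lambda(R_j+\delta)$, and $e^{-iTH}g_1-g_2$
is negligible. Since $\|\mathcal Pg_j\|\le(k_0/\xi)^{2N}$, we can fix $k_0$ so
small that $\mathcal Pg_j$ is negligible.

Let $\mathcal G_z(\tau)=(4\pi z)^{-1/2}e^{-\tau^2/4z}$. The tail of
$\mathcal G_s$ on $|\tau|\ge\delta\lambda$ is negligible in $L^1$. Fix
$L\ge4(R_1+R_2+4\delta)$ so large that the same holds for the tail of
$\mathcal G_{s+iT}$ on $|\tau|\ge\lambda L/4$.

By Lemma \ref{lem:wave} there are operators $Q_\pm,Q_0$, bounded uniformly in
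$\lambda$, with
\[
\mathrm{Id}=Q_+\mathcal OW(\tau_0)+Q_-\mathcal OW(-\tau_0)+Q_0\mathcal P.
\]
Set $S=Q_+\mathcal OW(\tau_0)$. Finite propagation speed gives
\begin{equation}\label{eq:split}
\begin{aligned}
SW(\tau)g_j&=0&&\text{for }-\lambda L\le\tau\le-\lambda(R_j+2\delta),\\
(\mathrm{Id}-S)W(\tau)g_j&\text{ is negligible}
&&\text{for }\lambda(R_j+2\delta)\le\tau\le\lambda(L+\delta).
\end{aligned}
\end{equation}
Our substitute for the Radon transform of $g_j$ is
\[
\Theta_j(\tau)=\mathcal RW(\tau)g_j,\qquad
\mathcal R=S-W(-\delta\lambda)SW(\delta\lambda).
\]
These functions are bounded, with values in the energy space. By
\eqref{eq:split}, $\Theta_j(\tau)$ is negligible on both intervals
$\lambda(R_j+3\delta)\le|\tau|\le\lambda L$. Moreover, for $\Re z>0$,
\[
\mathcal G_z*\Theta_j(\tau)=\mathcal RW(\tau)e^{-zH}g_j.
\]
In particular $\mathcal G_{s+iT}*\Theta_1-\mathcal G_s*\Theta_2$ is negligible
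for all $\tau$.

Let $\Theta_1^0$ be the restriction of $\Theta_1$ to
$|\tau|\le\lambda(R_1+3\delta)$, and put $h=\mathcal G_s*\Theta_1^0$, so that
$e^{iT\partial^2}h=\mathcal G_{s+iT}*\Theta_1^0$. The bounds on the Gaussian
tails have three consequences.
\begin{itemize}
\item $h$ is negligible in $L^2(|\tau|>\lambda(R_1+4\delta))$, and
$e^{iT\partial^2}h$ is negligible in $L^2(|\tau|>\lambda L/2)$.
\item On $|\tau|\le\lambda L/2$, up to negligible errors,
$h=\mathcal G_s*\Theta_1$ and
$e^{iT\partial^2}h=\mathcal G_{s+iT}*\Theta_1=\mathcal G_s*\Theta_2$.
\item $\mathcal G_s*\Theta_2$ is negligible for
$\lambda(R_2+4\delta)\le|\tau|\le\lambda L/2$.
\end{itemize}
Inequality \eqref{eq:fuchs} extends to Hilbert space valued functions, by
squaring and summing over coordinates. It gives
\begin{equation}\label{eq:h}
\|h\|_{L^2}\lesssim\lambda^Ce^{(\kappa_\delta-\alpha)\lambda^2},\qquad
\kappa_\delta=\frac{(R_1+4\delta)(R_2+4\delta)}{2T}.
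\end{equation}

It remains to recover $g_1$ from $h$. Put
$\Sigma(\tau)=W(-\tau)SW(\tau)e^{-sH}g_1$. Then
\[
W(-\tau)(\mathcal G_s*\Theta_1)(\tau)=\Sigma(\tau)-\Sigma(\tau+\delta\lambda).
\]
Integrated over $|\tau|\le\lambda L/2$, the right side becomes
\[
\int_0^{\delta\lambda}
\bigl[\Sigma(\tau-\lambda L/2)-\Sigma(\tau+\lambda L/2)\bigr]\,d\tau.
\]
Convolving \eqref{eq:split} with $\mathcal G_s$, we see that the integrand
equals $-e^{-sH}g_1$ up to a negligible error. Hence $\|e^{-sH}g_1\|$
satisfies a bound of the form \eqref{eq:h}.

For $k\in[\xi\lambda/2,2\xi\lambda]$ we have $\sin(k/\xi\lambda)\ge e^{-1}$,
so that
\[
e^{-sk^2}\sin^{2N}(k/\xi\lambda)\ge e^{-(4s\xi^2+\delta\xi)\lambda^2}.
\]
The left side of \eqref{eq:band} is therefore at most
$\kappa_\delta-\alpha+4s\xi^2+\delta\xi$. Letting $\delta\to0$ proves the
claim.

\emph{Step 2: low frequencies.}
By Step 1, the part of $f_1$ counted in \eqref{eq:mass} has frequency
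$o(\lambda)$. Such a state stays in a ball of radius $O(\lambda)$ for a very
long time, and this will contradict Theorem \ref{the:general}.

Let $d=(\alpha-\kappa)/2$. Fix $T'$ so large that $\pi(R_1+1)^2/2T'<d/4$ and
$T'\ge1$. Then fix $\vartheta\in(0,\min\{1,d\}/4)$ with
$\vartheta\log(2eT'K^2/\vartheta)\le d/2$. Put
\[
N=\lfloor\vartheta\lambda^2\rfloor,\qquad
f=\sinc^{4N}\Bigl(\frac{\sqrt H}{K\lambda}\Bigr)f_1.
\]
The function $f$ is supported in $|x|\le\lambda(R_1+1)$. Since
$\sinc^4\ge e^{-1}$ on $[0,1]$, \eqref{eq:mass} gives
$\|f\|\ge\frac12e^{-\vartheta\lambda^2}$.

Fix $\xi\in(0,1)$ so small that $\xi^{2N}\le e^{-d\lambda^2}$ for large
$\lambda$. By finitely many applications of \eqref{eq:band}, the part of $f_1$
with $\xi\le\sqrt H/(K\lambda)\le1/\xi$ has norm at most $e^{-d\lambda^2}$.
Since $y^{2N}\sinc^{4N}y\le\min\{y,1/y\}^{2N}$ for $y>0$, we obtain
\[
\|H^Nf\|\le2(K\lambda)^{2N}e^{-d\lambda^2}.
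\]
The functions $H^jf$ with $j<N$ are supported in the same ball as $f$. By
Taylor's formula, $N!\ge(N/e)^N$ and the choice of $\vartheta$,
\[
\|e^{-iT'H}f\|_{L^2(|x|>\lambda(R_1+1))}\le\frac{T'^N}{N!}\|H^Nf\|
\le2e^{-d\lambda^2/2}.
\]
Theorem \ref{the:general} at time $T'$ now gives
$\|f\|\lesssim e^{-d\lambda^2/4}$. This contradicts the lower bound for
$\|f\|$, since $\vartheta<d/4$. \qed

\subsection{Proof of Corollary \ref{cor:small}}

Put $T=\lambda^{-2}$. By scaling, $\cost(T;R_1,R_2)$ equals the cost
$\cost(1;\lambda R_1,\lambda R_2)$ of the operator $H_\lambda$ with potentials
$A_\lambda=\lambda^{-1}A(x/\lambda)$ and
$V_\lambda=1+\lambda^{-2}V(x/\lambda)$. By \eqref{eq:Omega},
\[
2(x\cdot\partial V_\lambda)_++|xB_\lambda|^2
\lesssim\lambda^{-4}|x|^2+\lambda^{-3}|x|.
\]
The constants in the proofs above depend on a static operator only through
\eqref{eq:force}, the bound $1\le V\lesssim\bra x^2$, \eqref{eq:subcrit}, and
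the quantity $\bra{Hf_0,f_0}$ in \eqref{eq:jensen}. For any fixed
$\Omega_1>0$, all four are controlled uniformly for $H_\lambda$ when $\lambda$
is large. Thus the proof of Theorem \ref{the:static} applies with $H_\lambda$
in place of $H$. \qed

\section{Optimality}\label{sec:opt}

\subsection{Proof of Theorem \ref{the:sharp}}

We use the classical diagonalization of the Fourier transform on a half line
by the Mellin transform. Set
\[
x_0=\lambda R_1,\qquad\xi_0=\frac{\lambda\Omega R_2}{2\sin\Omega T},\qquad
\text{so that}\quad x_0\xi_0=\kappa\lambda^2.
\]
For $\Omega=0$, expressions containing $\Omega$ are understood as limits.

\begin{lemma}\label{lem:mellin}
Let $f\in C_c^\infty(\R)$ and $\varepsilon\in(0,1)$. There are
$f_\lambda\in\mathscr S(\R)$, converging to $f$ in $\mathscr S$ as
$\lambda\to\infty$, such that $f_\lambda=0$ on $(x_0,\infty)$ and
$\|\widehat{f_\lambda}\|_{L^2(\xi_0,\infty)}
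\lesssim e^{-\pi(1-\varepsilon)x_0\xi_0}$.
\end{lemma}

\begin{proof}
The formula $h(y)=e^{y/2}e^{i\xi_0e^y}f(x_0-e^y)$ defines a unitary map
$f\mapsto h$ from $L^2(-\infty,x_0)$ onto $L^2(\R)$. For $\xi>0$,
\[
\int_0^\infty e^{i\xi r}r^{-1/2+i\nu}dr
=\Gamma(\tfrac12+i\nu)\,e^{i\pi/4-\pi\nu/2}\,\xi^{-1/2-i\nu}.
\]
Since $|\Gamma(\frac12+i\nu)|^2=\pi/\cosh\pi\nu$, Plancherel's theorem gives
\begin{equation}\label{eq:mellin}
\|\widehat f\|_{L^2(\xi_0,\infty)}^2
=\int\frac{|\widehat h(\nu)|^2}{1+e^{2\pi\nu}}\,d\nu.
\end{equation}
Let $\nu_1=(1-\varepsilon)x_0\xi_0$ and
$\chi(\nu)=\pi^{-1/2}\int_{-\infty}^{\nu-\nu_1}e^{-s^2}ds$. For large
$\lambda$, define $f_\lambda$ by $\widehat{h_\lambda}=\chi\widehat h$. On the
real line $\chi(\nu)e^{-\pi\nu}\lesssim e^{-\pi\nu_1}$, so \eqref{eq:mellin}
gives the stated bound.

To prove convergence, note that
\[
\widehat h(\nu)=e^{ix_0\xi_0}\int(x_0-x)^{-1/2-i\nu}e^{-i\xi_0x}f(x)\,dx
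\]
is entire. Let $\nu$ range in a fixed horizontal strip, where $1-\chi$ is
bounded. If $\Re\nu\le(1-\varepsilon/2)x_0\xi_0$, the derivative of the phase
has modulus
\[
\Bigl|\xi_0-\frac{\Re\nu}{x_0-x}\Bigr|\gtrsim\lambda+\frac{|\nu|}\lambda
\gtrsim(\lambda+|\nu|)^{1/2}
\]
on the support of $f$, and it dominates the higher derivatives. We can thus
integrate by parts. For larger $\Re\nu$ we have
$|1-\chi|\lesssim e^{-(\Re\nu-\nu_1)^2}$, while $\widehat h$ is bounded by a
power of $\lambda$. In both cases
$(1-\chi)\widehat h=O((\lambda+|\nu|)^{-N})$ for every $N$.

Shifting the contour, we get
$e^{\sigma y}\partial_y^j(h-h_\lambda)=O(\lambda^{-N})$ uniformly in $y$, for
all $\sigma\in\R$ and all $j,N$. Hence $f-f_\lambda$ is a Schwartz function,
flat at $x_0$, and all its seminorms tend to zero.
\end{proof}

For $j\ge1$, consider the set of $f\in\mathscr S(\R)$ such that
\begin{equation}\label{eq:baire}
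\|f\|_{L^2(x_0,\infty)}+\|\widehat f\|_{L^2(\xi_0,\infty)}
<e^{-(\pi-1/j)\kappa\lambda^2}\qquad\text{for some }\lambda\ge j.
\end{equation}
This set is open, and it is dense by Lemma \ref{lem:mellin}. By Baire's
theorem, the functions satisfying \eqref{eq:baire} for every $j$ are dense in
$\mathscr S$.

Let $U$ solve the one dimensional problem
\[
iU_t=-U_{xx}+\tfrac14\Omega^2x^2U,\qquad
U(0,x)=e^{-\frac i4\Omega\cot(\Omega T)x^2}f(x).
\]
By Mehler's formula, $|U(T,x)|$ is a constant multiple of
$|\widehat f(\Omega x/(2\sin\Omega T))|$. If $f$ is a Gaussian, $U$ has no
zeros. We can therefore choose $f$ satisfying \eqref{eq:baire} for all $j$,
and so close to a Gaussian that $U\ne0$ on $[0,T]\times[1,3]$.

With $r=|x|$, the function $\tilde u=r^{(1-n)/2}U(t,r)$ solves \eqref{eq:main}
for $r>0$, with $A=0$ and
\[
V=\frac{\Omega^2r^2}4-\frac{(n-1)(n-3)}{4r^2}.
\]
We modify $\tilde u$ in $r<2$ by Madelung's formulas. Choose a smooth
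$\rho(t,r)$ which is positive for $r\le3$, equal to $1$ near $r=0$ and equal
to $|\tilde u|^2$ for $r\ge2$. Adding a bump supported in $1<r<2$, with a
positive time dependent coefficient, we arrange that
$\int_0^\infty\rho\,r^{n-1}dr$ is independent of $t$. For $r\le3$ define a
real phase $\varphi(t,r)$ by
\begin{equation}\label{eq:cont}
2\rho\,r^{n-1}\varphi_r=-\int_0^r\rho_t(t,s)\,s^{n-1}ds.
\end{equation}
Then $\varphi_r=0$ near the origin. For $2\le r\le3$ the right side of
\eqref{eq:cont} equals $\int_r^\infty\partial_t|U|^2=2\Im(\bar UU_r)$. After
adding a function of $t$ to $\varphi$, we therefore have
$\sqrt\rho\,e^{i\varphi}=\tilde u$ on that interval.

Let $u=\sqrt\rho\,e^{i\varphi}$ for $r\le3$ and $u=\tilde u$ for $r\ge2$.
Since \eqref{eq:cont} is the continuity equation, $u$ solves \eqref{eq:main}
in $r\le3$ with the smooth real potential
\[
V=-\varphi_t-\varphi_r^2+\frac{\Delta\sqrt\rho}{\sqrt\rho},
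\]
which agrees with the previous one for $2\le r\le3$. Thus
$V_1=V-\Omega^2r^2/4$ has the required form and \textbf{(K)} holds. By
\eqref{eq:baire}, along a sequence $\lambda_j\to\infty$ the nonzero solution
$u$ satisfies
\[
\|u(0)\|_{L^2(|x|>\lambda_jR_1)}+\|u(T)\|_{L^2(|x|>\lambda_jR_2)}
\lesssim e^{-(\pi-1/j)\kappa\lambda_j^2}.
\]
Hence equality holds in \eqref{eq:upper}. \qed

\subsection{Sets of finite measure}\label{sub:finite}

We justify the first claim of Remark \ref{rem:limits}. Let $x_j=4^je_1$, and
let $\chi\ge0$ be a cutoff supported in the unit ball and equal to $1$ near
the origin. Take $A=0$ and
\[
V=\sum_{j\ge1}j^{12}|x-x_j|^2\chi(x-x_j).
\]
Both $V$ and $\partial V$ grow at most like a power of $\log|x|$, so
\textbf{(H)} holds. Let $\phi_j$ be the $L^2$ normalization of
$\chi(x-x_j)e^{-j^6|x-x_j|^2/2}$. Then $\|(H-nj^6)\phi_j\|\to0$, and so
$\|e^{-iTH}\phi_j-e^{-iTnj^6}\phi_j\|\to0$. The set
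$E=\bigcup_j\{|x-x_j|\le j^{-2}\}$ has finite measure and
$\|\phi_j\|_{L^2(E^c)}\to0$. Thus \eqref{eq:AB} fails with $F=E$, for every
$T>0$.

\end{document}
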